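\documentclass{amsart}
\usepackage{times,amsfonts,amssymb}

\newcommand\Z{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}

\begin{document}
\title[A dichotomy for almost invariance]{A dichotomy for almost invariance of random walks on lamplighter and polycyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the radius of almost invariance of every symmetric finitely supported aperiodic random walk on the wreath product of $\Z$ with a finite group, and on $\Z^d\rtimes_A\Z$ with $A$ hyperbolic. This radius is either $\sqrt n$ or $\log n$, and one inequality for the transition probabilities separates the two cases. The first case contains Erschler's theorem on the standard switch-walk-switch walk. The second case occurs for simple random walks on each of these groups, which gives a negative answer to her question on polycyclic groups. A one-sided version of almost invariance holds on the scale $\sqrt n$ for all these walks. We also prove that on any infinite group the radius is at most $\sqrt n$.
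\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a probability measure on a finitely generated group $G$, put $\mu_n=\mu^{*n}$, and choose a point $h$ at random according to $\mu_n$. One can ask for the largest ball around $h$ on which $\mu_n$ is nearly constant. The following notions are due to Erschler \cite{E}. We write $B(r)$ for the ball of radius $r$ around $e$ in a word metric.

\begin{definition}
The measure $\mu_n$ is {\it $(r,\epsilon)$-invariant} if
$$
\mu_n\big\{h:\ |\mu_n(hg)/\mu_n(h)-1|\le\epsilon \text{ for all } g\in B(r)\big\}\ge 1-\epsilon .
$$
The walk is {\it almost invariant on the scale} $r(n)$ if, for every $\epsilon>0$, this holds with $r=r(n)$ for all large $n$. We write $r_{\rm a.i.}\succeq r$ if the walk is almost invariant on every scale $o(r(n))$, and $r_{\rm a.i.}\preceq r$ if it is almost invariant on no scale $r'$ with $\limsup r'/r=\infty$. If both hold, $r$ is the {\it radius of almost invariance}.
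\end{definition}

We call $\mu$ {\it admissible} if it is symmetric, finitely supported and aperiodic, and its support generates $G$. We consider two families of groups $G=N\rtimes\langle t\rangle$. Each comes with a number $\Delta>1$ and with the homomorphism $\pi(vt^x)=x$ onto $\Z$.
\begin{itemize}
\item[(W)] $G=\Z\wr F$, where $F$ is a non-trivial finite group. Here $N=\bigoplus_\Z F$, $t$ acts by the shift, and $\Delta=|F|$.
\item[(P)] $N=\Z^d$, and $t$ acts by a matrix $A\in GL_d(\Z)$ without eigenvalues of modulus one. Here $\Delta$ is the product of the moduli of the eigenvalues outside the unit circle.
\end{itemize}
The groups (P) are polycyclic, and for $d=2$ they include lattices of Sol. In case (W), take symmetric probability measures $\mu_\Z$ on $\langle t\rangle$ and $\mu_F$ on the copy of $F$ at the origin. The measure $\mu_F*\mu_\Z*\mu_F$ defines a {\it switch-walk-switch} walk, and $(1-p)\mu_\Z+p\mu_F$ defines a {\it switch-or-walk} walk. A switch-walk-switch walk is {\it standard} if $\mu_F$ is uniform and the support of $\mu_\Z$ is $\{t^{-1},e,t\}$.

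The main theorem of \cite{E} gives $r_{\rm a.i.}\succeq\sqrt n$ for the standard walk. It is followed by a remark, stated without proof, that this remains true for all simple random walks on $\Z\wr F$, and by the question whether it is true for all groups of finite Pr\"ufer rank, in particular for polycyclic ones. (We refer to the arXiv version.) We show that the answer depends on the measure, through the condition
\begin{equation}\tag{H}
\mu_m(y)\le \Delta^{-|\pi(y)|}\qquad\text{for all } m\ge1,\ y\in G .
\end{equation}

\begin{theorem}\label{main}
Let $G$ be as in {\rm (W)} or {\rm (P)}, and let $\mu$ be any admissible measure on $G$.

{\rm 1) [One-sided almost invariance.]} There is $C$ such that for all $n,r\ge1$
$$
\sum_{h\in G}\ \min_{g\in B(r)}\mu_n(hg)\ \ge\ 1-C\,(r/\sqrt n)^{1/3}.
$$

{\rm 2) [Radius $\sqrt n$.]} If {\rm (H)} holds, then for every $\epsilon>0$ there is $c>0$ such that $\mu_n$ is $(c\sqrt n,\epsilon)$-invariant for all $n$. The radius of almost invariance is $\sqrt n$.

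{\rm 3) [Radius $\log n$.]} If {\rm (H)} fails, then there are $c,C>0$ such that the walk is almost invariant on the scale $c\log n$, while
$$
\mu_n\Big\{h:\ \max_{g\in B(C\log n)}\mu_n(hg)\ge n\,\mu_n(h)\Big\}\to1 .
$$
The radius of almost invariance is $\log n$.
\end{theorem}

The reason for the third claim is simple. A trajectory which randomizes $\ell$ lamps gives each of their configurations the weight $\Delta^{-\ell}$. If (H) fails, some configuration can be produced at an exponentially smaller cost, and the price of asking the walk to avoid these lamps at other times is only polynomial in $n$. The second claim says that this is the only obstruction.

\begin{corollary}\label{cor}
{\rm 1)} Let $\mu$ be an admissible measure on $\Z\wr F$. Suppose that for every $k>0$ its restriction to $\pi^{-1}(k)$ is invariant under left multiplication by configurations supported in $[0,k-1]$. Then the radius is $\sqrt n$. This applies to the standard walk.

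{\rm 2)} Every other admissible switch-walk-switch walk, and every admissible switch-or-walk walk, has radius $\log n$.

{\rm 3)} Every group in {\rm (W)} or {\rm (P)} carries an aperiodic simple random walk with radius $\log n$.
\end{corollary}

Thus the remark quoted above is incorrect, and the question has a negative answer. For instance, if $A\in SL_2(\Z)$ has trace at least $8$, then the uniform measure on $\{e,t^{\pm1},\pm e_1,\pm e_2\}$ violates (H), since $\mu(t)=1/7>1/\Delta$. On the other hand, the first claim of the theorem shows that the weaker {\it individual} almost invariance of \cite{E}, where the set of good points may depend on $g$, holds on all scales $o(\sqrt n)$ for all these walks.

It is conjectured in \cite{E} that the radius never exceeds $\sqrt n$ on an infinite group. We prove this, already for the one-sided version.

\begin{theorem}\label{universal}
Let $\mu$ be a symmetric finitely supported probability measure whose support generates an infinite group, and use the word metric of this support. If $n,r\ge1$ are integers and $\sum_h\min_{g\in B(r)}\mu_n(hg)\ge1-10^{-4}$, then $r\le40\sqrt n$. In particular, $r_{\rm a.i.}\preceq\sqrt n$.
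\end{theorem}

Apart from \cite{E}, the closest results are the following. For nilpotent groups, almost invariance follows from the estimates of Hebisch and Saloff-Coste \cite{HS}. Precise asymptotics for particular lamplighter walks with uniform switches are due to Revelle \cite{R} and to Brofferio and Woess \cite{BW}. Shalom's property $H_{\rm FD}$, which motivated the question in \cite{E}, has since been proved for solvable groups of finite Pr\"ufer rank by other means \cite{CT}, see also \cite{EO}. Concentration of the displacement on these groups is proved in \cite{BTZ}. Gournay \cite{G} bounds from below the total variation distance between $\mu_n$ and its translates by generators. His argument bounds the radius by the drift, which gives $\sqrt n$ only for diffusive walks.

Some of our tools are borrowed. Randomizing lamps by covering the base is classical, see \cite{PR}. Lemma \ref{concat} is a version of the triangle inequality for the Green metric of \cite{BB}. The divergent sum in Section \ref{wreath} is the mechanism of localization in pinning models \cite{Gi}. Section \ref{general} uses the Markov type inequality for Hilbert space \cite{Ba} and a Freiman-type argument.

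We do not claim that the exponent $1/3$ is optimal, and we leave the following open.

\begin{question}
Does the first claim of Theorem \ref{main} hold on every polycyclic group? Does any admissible measure on a group {\rm (P)} satisfy {\rm (H)}?
\end{question}

Section \ref{prelim} contains notation and reductions. The first, third and second claims of Theorem \ref{main} are proved in Sections \ref{first}, \ref{third} and \ref{second}. Corollary \ref{cor} is proved in Section \ref{wreath}, and Theorem \ref{universal} in Section \ref{general}, which is independent of the others.

\section{Preliminaries}\label{prelim}

Constants $c,C>0$ depend only on $G$ and $\mu$ unless indicated otherwise, and may change from line to line. Intervals are finite intervals of integers, and $I^{+s}$ is the $s$-neighborhood of $I$. The total mass of a measure $\nu$ is $|\nu|$. We denote the walk by $X_n$, put $S_n=\pi(X_n)$, and let $R$ bound the steps of $S$.

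Since $\mu_n(hg)=\mu_n(g^{-1}h^{-1})$, it is enough to prove Theorem \ref{main} with $gh$ in place of $hg$. In other words, we compare the laws $\delta_g*\mu_n$ of the walks started at the points $g\in B(r)$.

\subsection{Boxes}
In case (W), let $N_I$ be the group of configurations supported in $I$. In case (P), let $v=v^++v^-$ be the decomposition of $\mathbb R^d$ into the expanding and contracting subspaces of $A$. Choose a norm with $\|v\|=\max(\|v^+\|,\|v^-\|)$ such that $\|A^{-1}v^+\|\le\theta\|v^+\|$ and $\|Av^-\|\le\theta\|v^-\|$ for some $\theta<1$. Scale it so that the basis vectors have norm at most $1$ and every point is within $1/2$ of $\Z^d$. Put
$$
N_{[a,b]}=\{v\in\Z^d:\ \|A^{-b}v^+\|\le1,\ \|A^{-a}v^-\|\le1\}.
$$
In both cases $N_I$ is finite, symmetric, increasing in $I$ and invariant under conjugation by $N$, and $tN_It^{-1}=N_{I+1}$. The uniform measure $u_I$ on $N_I$ therefore commutes with every measure on $N$.

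\begin{lemma}\label{boxes}
The boxes have the following properties.
\begin{itemize}
\item[(B1)] $c\Delta^{|I|}\le|N_I|\le C\Delta^{|I|}$.
\item[(B2)] A product of $m$ elements of $N_I$ lies in $N_{I^{+C\log 2m}}$.
\item[(B3)] If $p_0<\dots<p_M$, then $N_{[p_0,p_M]}\subset\prod_{j=1}^MN_{[p_{j-1},p_j]^{+C}}$.
\item[(B4)] $N_I\cap N_{I'}$ equals $N_{I\cap I'}$ if $I$ meets $I'$, and is trivial if ${\rm dist}(I,I')\ge C$.
\item[(B5)] For $r\ge1$ we have $N_{[-r,r]}\subset B(Cr)$. Every element of $B(r)$ is of the form $vt^z$ with $v\in N_{[-Cr,Cr]}$ and $|z|\le Cr$.
\item[(B6)] If a trajectory of at most $n$ steps, $n\ge2$, goes from $t^z$ to $vt^{z'}$ and its projection stays in $I$, then $v\in N_{I^{+C\log n}}$.
\end{itemize}
\end{lemma}

{\bf Proof.} In case (W), (B1)--(B4) are clear. In case (P), the real box defining $N_{[a,b]}$ has volume proportional to $\Delta^{b-a}$ and contains the image of the unit ball under $A^a$. This gives (B1). Properties (B2) and (B4) follow from the contraction by $\theta$. For (B3), take $v\in N_{[p_0,p_M]}$, put $v_0=v$ and $v_M=0$, and for $0<j<M$ choose $v_j\in\Z^d$ with $\|A^{-p_j}(v_j-v^+)\|\le1$. Then $v_{j-1}-v_j$ satisfies the inequalities defining $N_{[p_{j-1},p_j]}$ with $2$ in place of $1$.

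In both cases, the first part of (B5) follows from (B3) with consecutive integers $p_j$. The second part and (B6) follow from (B2). \qed

\subsection{Marks}
Let $\sigma$ be the uniform measure on $N_{\{0\}}$ in case (W), and let $\sigma=\frac12\delta_0+\frac1{4d}\sum_j(\delta_{e_j}+\delta_{-e_j})$ in case (P). Put $\sigma_x=\delta_{t^x}*\sigma*\delta_{t^{-x}}$. In the proof of Theorem \ref{main} we assume that
\begin{equation}\label{lazy}
\mu(t)>0\quad\text{and}\quad\mu\ge p\sigma\ \text{ for some } p\in(0,1).
\end{equation}

Let us justify this. There is $k$ such that $\mu_j$ satisfies \eqref{lazy} for all $j\ge k$. Condition (H) holds for $\mu$ if and only if it holds for $\mu_k$, because $\mu_{km}(y^k)\ge\mu_m(y)^k$. Next, $\mu_{n+j}(gh)$ is an average of values $\mu_n(g'h)$ with $g'\in B(|g|+Cj)$. Hence the inequality in claim 1) and the invariance in claim 2) pass from multiples of $k$ to all $n$. The limit in claim 3) also passes to all $n$, provided that we prove it with the factor $n^2$ in place of $n$. Indeed, take a multiple $n'$ of $k$ in $[n+k,n+2k)$, and use the same averaging together with $\mu_{n'}\ge c\mu_n$.

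By \eqref{lazy}, we may declare each step to be a {\it mark} with probability $p$, and draw marks from $\sigma$. A mark does not move $S$. Suppose that we select $k_x$ marks made at the site $x$, for each $x$, looking only at $S$ and at the times of the marks. Condition on everything except the values of the selected marks. Since the $\sigma_x$ commute with all measures on $N$, the position of the walk then has a law of the form $\rho*\delta_y$, where $\rho$ is the convolution of the measures $\sigma_x^{*k_x}$.

\subsection{Auxiliary facts about random walks on $\Z$}
We use the invariance principle and the following standard estimates, see \cite{LL}. First, $\PP(S_m=x)\le Cm^{-1/2}$. Second, the probability of staying strictly on one side of the starting point for $m$ steps is at most $Cm^{-1/2}$, and so is the probability of not returning to it. Third, there is the gambler's ruin estimate: started at distances $a$ and $b$ from the ends of an interval, $S$ exits through the second end with probability comparable to $(a+1)/(a+b+1)$, and its mean exit time is at most $C(a+b+1)^2$.

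\begin{lemma}\label{base}
Let $\tau$ be the exit time of $S$ from $[-w,w]$, and let $\lambda_z$ be the law of $(\tau,S_\tau)$ when $S_0=z$. For $1\le r\le w/2$, the measure $\min_{|z|\le r}\lambda_z$ has mass at least $1-Cr/w$, and $\max_{|z|\le r}\lambda_z$ has mass at most $1+Cr/w$.
\end{lemma}

{\bf Proof.} By telescoping, it suffices to show that $\|\lambda_z-\lambda_{z+1}\|_1\le C/w$. The steps $0$ and $1$ have positive probability. So we can use the usual coupling in which the difference of the two walks is a lazy simple random walk until they meet. The meeting time $T$ satisfies $\PP(T>m)\le Cm^{-1/2}$, whence $\EE\min(T,w^2)\le Cw$. By Doob's inequality, the probability that one of the walks moves by $w/2$ before time $\min(T,w^2)$ is at most $C/w$. Outside this event and the event $T>w^2$, the walks meet before they exit. \qed

\section{One-sided almost invariance}\label{first}

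\begin{lemma}\label{fourier}
There are $c_0,C_0,C>0$ with the following property. Let $\rho$ be the convolution of the measures $\sigma_x^{*k_x}$, $x\in I$, and put $\Phi=\prod_{x\in I}(1+C_0e^{-c_0k_x})$. Then
$$\max\rho\le C\Phi\Delta^{-|I|}.$$
If $I=[-2\ell,2\ell]$, then for all $v\in N$ and $u\in N_{[-\ell,\ell]}$
$$|\rho(uv)-\rho(v)|\le C(e^{-c_0\ell}+\Phi-1)\Delta^{-|I|}.$$
\end{lemma}

{\bf Proof.} In case (W), $\rho$ is uniform on the configurations supported in $\{x:k_x\ge1\}$, and both claims hold with $C_0=\Delta$.

In case (P), let $I=[a,b]$. For $\xi\in\mathbb R^d/\Z^d$, let $\xi_x\in[-\frac12,\frac12)^d$ represent $(A^T)^x\xi$. Then $\hat\rho(\xi)=\prod_x\hat\sigma(\xi_x)^{k_x}$, where $0\le\hat\sigma\le1$ and $\hat\sigma$ equals $1$ only at $0$. The vectors $\xi_{x+1}-A^T\xi_x$ are bounded and have integer coordinates. Fix $\delta_0>0$ so small that this vector vanishes whenever $|\xi_x|,|\xi_{x+1}|\le\delta_0$. For $D\subset I$, put
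$$E_D=\{\xi:\ \{x\in I:|\xi_x|>\delta_0\}=D\}.$$
On $E_D$ we have $\hat\rho\le\prod_{x\in D}e^{-c_0k_x}$, and the sequence $(\xi_{x+1}-A^T\xi_x)_{a\le x<b}$ takes at most $C_0^{|D|}$ values. When this sequence is fixed, $\xi_b-(A^T)^{b-a}\xi_a$ is fixed. As $\xi_a$ and $\xi_b$ are bounded, $\xi_a$ is then confined to a set of volume at most $C\Delta^{-|I|}$. The map $\xi\mapsto\xi_a$ preserves volume, so
$$\int_{E_D}\hat\rho\le C\Delta^{-|I|}\prod_{x\in D}C_0e^{-c_0k_x}.$$
Summation over $D$ and Fourier inversion give the first claim. In the second claim, the non-empty sets $D$ contribute at most $C(\Phi-1)\Delta^{-|I|}$. On $E_\emptyset$ we have
$$\langle\xi_0,u\rangle=\langle\xi_{2\ell},A^{-2\ell}u^+\rangle+\langle\xi_{-2\ell},A^{2\ell}u^-\rangle=O(\theta^\ell),$$
which gives the remaining term. \qed

\medskip
For a measure $\Lambda$ on pairs (time, element of $G$), convolution acts on the second coordinate.

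\begin{lemma}[Insertion]\label{insert}
Let $1\le\ell\le w$ and $|z|\le\ell$. Start the walk at $t^z$, let $\tau$ be the exit time of $S$ from $[-w,w]$, and let $\Lambda$ be the law of $(\tau,X_\tau)$. There is a measure $\Lambda'$ of mass at least $1-C(\ell/w+1/\ell)$ such that
$$\Lambda\ge\delta_u*\Lambda'\quad\text{for all } u\in N_{[-\ell,\ell]}.$$
In particular, $\Lambda\ge\Lambda'$, and $\Lambda\ge u_J*\Lambda'$ for every interval $J\subset[-\ell,\ell]$.
\end{lemma}

{\bf Proof.} We may assume that $\ell$ and $w/\ell$ are large. Put $I=[-2\ell,2\ell]$ and $k=\lceil K\log\ell\rceil$, and let $\rho$ correspond to $k_x=k$ for $x\in I$. By (B1) and (B2), the support of $\rho$ has at most $\ell^{C_1}\Delta^{|I|}$ points, where $C_1$ does not depend on $K$ once $\ell$ is large. Choose $K$ so that $\Phi-1\le\ell^{-C_1-1}$. By Lemma \ref{fourier}, the measure $\rho'(v)=\min_{u\in N_{[-\ell,\ell]}}\rho(uv)$ has mass at least $1-C/\ell$. Moreover, $\rho\ge\delta_u*\rho'$ for all $u\in N_{[-\ell,\ell]}$.

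With probability at least $1-C\ell/w$, the walk $S$ crosses $[-4\ell,4\ell]$ three times before $\tau$. Fix $x\in I$. In each crossing the walk enters $[x-R,x+R]$. At each entrance it has probability at least $c$ of making a mark at $x$ before leaving this interval. After each exit it has probability at most $C/\ell$ of reaching distance $\ell$ from $x$ before coming back. So, starting in $[x-R,x+R]$, it reaches distance $\ell$ before making a mark at $x$ with probability at most $C/\ell$. A crossing therefore leaves fewer than $k$ marks at $x$ with conditional probability at most $Ck/\ell$. The probability that, for some $x\in I$, this happens in each of the first three crossings is at most $C\ell(k/\ell)^3\le C/\ell$.

On the event that every site of $I$ receives $k$ marks before $\tau$, select the first $k$ marks at each site. The conditional law of $X_\tau$ is $\rho*\delta_y$. Replacing $\rho$ by $\rho'$ and integrating over this event defines $\Lambda'$. \qed

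\begin{proposition}\label{couple}
Let $r\ge1$ and $W\ge Cr$, and let $\tau$ be the exit time of $S$ from $[-W,W]$. Let $\Lambda_g$ be the law of $(\tau,X_\tau)$ for the walk started at $g$, and denote by a bar the image of a measure under $(j,y)\mapsto(j,\pi(y))$. There are measures $\Lambda$ and $\lambda$ such that
$$\Lambda\le\Lambda_g,\quad\overline{\Lambda_g}\le\lambda\quad\text{for all } g\in B(r),\qquad |\Lambda|\ge1-\eta,\quad|\lambda|\le1+\eta,$$
where $\eta=C\sqrt{r/W}$.
\end{proposition}

{\bf Proof.} Take $\lambda=\max_g\overline{\Lambda_g}$ and apply Lemma \ref{base}. To construct $\Lambda$, put $w=\lfloor\sqrt{rW}\rfloor$, and let $\tau_0$ be the exit time from $[-w,w]$. By Lemma \ref{base}, the laws of $(\tau_0,S_{\tau_0})$ for $g\in B(r)$ have a common minorant $\lambda^-$ which is supported on $\{\tau_0\le w^3\}$ and has mass at least $1-Cr/w$. If $\tau_0\le w^3$, then $X_{\tau_0}=vt^z$ with $v\in N_{[-2w,2w]}$, by (B2), (B5) and (B6). Apply Lemma \ref{insert} with $\ell=2w$ and the interval $[-W,W]$. It gives a measure $\Lambda'_z$, independent of $v$, with $\Lambda_{vt^z}=\delta_v*\Lambda_{t^z}\ge\Lambda'_z$. Let $\Lambda$ be the sum over $(j,z)$ of $\lambda^-(j,z)\Lambda'_z$, delayed by the time $j$. Its mass is at least $1-C(r/w+w/W+1/w)$. \qed

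\medskip
{\bf Proof of claim 1) of Theorem \ref{main}.} We may assume that $r/\sqrt n$ is small. Take $W=\lfloor(rn)^{1/3}\rfloor$ and put
\begin{equation}\label{nu}
\nu=\sum_{j\le n}\sum_{y\in G}\Lambda(j,y)\,\delta_y*\mu_{n-j}.
\end{equation}
By the strong Markov property, $\nu\le\delta_g*\mu_n$ for all $g\in B(r)$. Moreover,
$$|\nu|\ge1-\eta-\PP(\tau>n)\ge1-\eta-CW^2/n\ge1-C(r/\sqrt n)^{1/3}.\qed$$

\section{Walks with logarithmic radius}\label{third}

For $y=vt^x$, let $J(y)$ be the smallest interval $J$ such that $0,x\in J$ and $v\in N_J$. It exists by (B4). We first estimate $\mu_n$ up to polynomial factors. Condition (H) plays no role in the next two lemmas.

\begin{lemma}\label{upper}
With probability tending to $1$, the ends of $J(X_n)$ are within $C\log n$ of $\min_{j\le n}S_j$ and $\max_{j\le n}S_j$, and $\mu_n(X_n)\le n^C\Delta^{-|J(X_n)|}$.
\end{lemma}

{\bf Proof.} Let $I_j$ be the smallest interval containing $S_0,\dots,S_j$, and let $k_x$ be the number of marks made at $x$ up to time $n$. Starting within $R$ of $x$, a mark is made at $x$ after a geometric number of returns. So the time $T$ which this takes satisfies $\EE\min(T,m)\le C\sqrt m$. If $x$ first belongs to $I_j$ at time $j$, then $|S_j-x|\le R$. The conditional probability that $k_x\le k$ is then at most $C(k+1)(n-j+1)^{-1/2}$. By time reversal, the mean number of sites which first belong to $I_j$ at time $j$ is at most $C(j+1)^{-1/2}$. Therefore
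$$\EE\sum_{x\in I_n}e^{-c_0k_x}\le C\sum_{j=0}^n(j+1)^{-1/2}(n-j+1)^{-1/2}\le C.$$
Hence the event $\Omega_n=\{\sum_{x\in I_n}e^{-c_0k_x}\le\log n\}$ has probability tending to $1$. By Lemma \ref{fourier},
\begin{equation}\label{atom}
\PP(X_n=y,\ I_n=I,\ \Omega_n)\le n^C\Delta^{-|I|}.
\end{equation}
There are at most $Cn^2$ possible intervals $I$, and at most $CL^3\Delta^L$ elements $y$ with $|J(y)|\le L$. So \eqref{atom} implies that $|J(X_n)|\ge|I_n|-C\log n$ with probability tending to $1$. By (B6) we always have $J(X_n)\subset I_n^{+C\log n}$, and the first assertion follows.

The same inclusion and \eqref{atom} give $\PP(X_n=y,\Omega_n)\le n^C\Delta^{-|J(y)|}$. The set of $y$ for which the left side is less than $\mu_n(y)/2$ has $\mu_n$-measure at most $2\PP(\Omega_n^c)$. \qed

\begin{lemma}\label{lower}
There is $C$ such that the following holds for every $\delta\in(0,1)$ and all $n\ge n(\delta)$. If an interval $J$ contains $0$ and $x$, if $\delta\sqrt n\le|J|\le\sqrt n/\delta$, and if $v\in N_J$, then
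$$\mu_n(vt^x)\ge n^{-C}\Delta^{-|J|}.$$
\end{lemma}

{\bf Proof.} Fix a large constant $K$. For large $\ell$ and $|q-q'|\le\ell/2$, an {\it $\ell$-move} from $q$ to $q'$ consists in running the walk until $S$ leaves $[q-K\ell,q+K\ell]$, and then until it hits $q'$. We keep only those moves which stay within $2K\ell$ of $q$ and take time at most $C\ell^2$. Apply Lemma \ref{insert} to the first part of the move and gambler's ruin to the second. For any interval $I\subset[q-\ell,q+\ell]$, the law of the move then dominates the convolution of $u_I$ with a measure of mass at least $c$, itself carried by such moves. We say that the move {\it inserts} $u_I$.

Write $J=[a,b]$, and for $q\in J$ put
$$\ell(q)=\big\lfloor\min\big({\rm dist}(q,\{a,b\})+\log n,\ \gamma\sqrt n\big)/2K\big\rfloor .$$
An $\ell(q)$-move from $q$ stays in $J^{+\log n}$. Choose points $a=p_0<\dots<p_M=b$, including $0$, $x$ and the midpoint of $J$, such that
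$$p_j-p_{j-1}\le\tfrac12\min(\ell(p_{j-1}),\ell(p_j)).$$
We can arrange that the two sides are comparable for all but a bounded number of $j$. Then $M\le C\log n$ for $n\ge n(\delta,\gamma)$, and $\sum_j\ell(p_j)^2\le C\gamma n/\delta$. Let the walk go from $0$ to $a$, then to $b$, and then to $x$, by moves between neighboring points. There are at most $3M$ moves. For a suitable $\gamma=\gamma(\delta)$, they take total time at most $n/2$. On the way from $a$ to $b$, insert $u_{I_j}$ with $I_j=[p_{j-1},p_j]^{+C}$, for $1\le j\le M$, where $C$ is the constant of (B3).

We add three pieces to this tour. Let $L=\lceil C_2\log n\rceil$, where $C_2$ is chosen below. At $a$ and at $b$, spend a fixed number $O(\log n)$ of steps to insert the uniform measures for $I_0=[a-L,a]^{+C}$ and $I_{M+1}=[b,b+L]^{+C}$. By (B5) and $\mu(e)>0$, this costs a factor $n^{-C}$. Next, fix the most likely total duration of all the pieces so far, at the cost of a factor $n^{-1}$. Use the remaining time $m\le n$ for a loop of $S$ at the midpoint, staying within $|J|/4$ of it. This has probability at least $c(\delta)/|J|$. Indeed, the probability of staying for $n$ steps is at least $c(\delta)$ by the invariance principle. For even $m$ the bound follows by symmetry and Cauchy--Schwarz, and for odd $m$ we add a holding step.

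Moving the uniform measures to the left, we obtain
$$\mu_n\ge n^{-C}\,u_{I_0}*\dots*u_{I_{M+1}}*\beta*\delta_{t^x}.$$
By (B6), $\beta$ is a probability measure on $N_{J^{+C_3\log n}}$, where $C_3$ does not depend on $C_2$. Take $C_2=C_3+1$. For every $v'$ in the support of $\beta$ we have $vv'^{-1}\in N_{J^{+L}}$, so by (B3) this element lies in $\prod_jN_{I_j}$. Hence
$$\mu_n(vt^x)\ge n^{-C}\prod_j|N_{I_j}|^{-1}\ge n^{-C}C^{-M}\Delta^{-|J|-2L}.\qed$$

\medskip
{\bf Proof of claim 3) of Theorem \ref{main}.} By claim 1), for each $g\in B(\log n)$ the set of $h$ with $|\mu_n(gh)/\mu_n(h)-1|>\epsilon$ has measure at most $C\epsilon^{-1}n^{-1/7}$. For small $c$, the ball $B(c\log n)$ has at most $n^{1/8}$ elements. A union bound gives almost invariance on the scale $c\log n$.

Since (H) fails and $\mu$ is symmetric, there are $m$, $y_0$ and $\kappa>0$ with $\pi(y_0)=D>0$ and $\mu_m(y_0)=e^\kappa\Delta^{-D}$. Fix $\epsilon>0$. By Lemma \ref{upper} and the invariance principle, there is $\delta>0$ such that, for large $n$, the following holds with probability at least $1-\epsilon$. The point $h=X_n=vt^x$ satisfies $\mu_n(h)\le n^C\Delta^{-|J(h)|}$, and $J(h)=[a,b]$, where $-a$, $b$ and $|x|$ lie between $\delta\sqrt n$ and $\sqrt n/\delta$. Suppose that $x>0$. The other case is symmetric, with $y_0^{-1}$ in place of $y_0$.

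Put $k=\lceil K\log n\rceil$ and $\ell=kD$. By (B3) we can write $v=v_1v_0v_2$, where $v_1$, $v_0$ and $v_2$ lie in the boxes of $[a,0]^{+C}$, $[0,\ell]^{+C}$ and $[\ell,b]^{+C}$. Define
$$y=v_1\cdot y_0^k\cdot(t^{-\ell}v_2t^x).$$
Then $yh^{-1}=v_1(y_0^kt^{-\ell}v_0^{-1})v_1^{-1}$ belongs to $N_{[-C\ell,C\ell]}$, so $y\in B(C\ell)h$. Write $n=n_1+km+n_2$ with $n_1,n_2\ge n/3$. Apply Lemma \ref{lower} to the first and third factors of $y$, with the intervals $[a,0]^{+C}$ and $[0,b-\ell]^{+C}$. This gives
$$\mu_n(y)\ge\mu_{n_1}(v_1)\,\mu_m(y_0)^k\,\mu_{n_2}(t^{-\ell}v_2t^x)\ge n^{-C}e^{\kappa k}\Delta^{-(b-a)}\ge n^{\kappa K-C}\mu_n(h)$$
for large $n$, where $C$ depends neither on $K$ nor on $\epsilon$. It remains to fix $K$ with $\kappa K-C\ge2$. \qed

\section{Walks with diffusive radius}\label{second}

We assume (H) throughout this section. The first lemma does not use \eqref{lazy}, and it allows stopping times which depend on auxiliary randomness.

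\begin{lemma}\label{concat}
Let $Z\subset N$ be a finite set containing $e$. For every stopping time $\tau$ and every $y\in G$,
$$\PP(\tau<\infty,\ X_\tau\in ZyZ)\le|Z^2|\,\Delta^{-|\pi(y)|}.$$
\end{lemma}

{\bf Proof.} Put $\beta=\PP(\tau\le T,\ X_\tau\in ZyZ)$. Repeating the stopped walk $k$ times, we see that $(ZyZ)^k$ is visited before time $kT$ with probability at least $\beta^k$. This set has at most $|Z^2|^{k+1}$ elements, and all of them project to $k\pi(y)$. By (H),
$$\beta^k\le(kT+1)\,|Z^2|^{k+1}\Delta^{-k|\pi(y)|}.$$
Take $k$-th roots, let $k\to\infty$, and then let $T\to\infty$. \qed

\medskip
Fix $\delta\in(0,1)$, and put $W=\lfloor\delta\sqrt n\rfloor$ and $I=[-2W,2W]$. For a positive measure $\nu$ on $G$, define
$$\|\nu\|_I=\sum_{y\in G}\max_{u\in N_I}\nu(uy).$$
This quantity is monotone and subadditive. If $\alpha$ is a measure on $N$ and $\beta$ is a measure on $G$, then $\|\alpha*\nu*\beta\|_I\le|\alpha|\,|\beta|\,\|\nu\|_I$. By (B1) and (B2),
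\begin{equation}\label{flat}
\|\nu\|_I\le CM\quad\text{if $\nu$ is carried by $N_{I'}$, where $I'\supset I$, and }\max\nu\le M\Delta^{-|I'|}.
\end{equation}

\begin{proposition}\label{key}
Let $n\ge n(\delta)$, $m\le n$ and $|z|\le2W$. Start the walk at $t^z$. Let $\nu$ be the law of $X_m$, restricted to the event that $S$ visits both $(-\infty,-6W]$ and $[6W,\infty)$ by time $m$. Then $\|\nu\|_I\le C(\delta)$.
\end{proposition}

We would like to apply Lemma \ref{concat} to a crossing of $I$. That lemma averages over the lamps near the two ends of the crossing, and it does not fix the duration. We therefore look for two intervals, one on each side of $I$, which are randomized by other parts of the trajectory.

\medskip
{\bf Proof.} Stop the walk when it first visits one of the two half-lines. By symmetry and the properties of $\|\cdot\|_I$, it suffices to treat a walk started at $t^z$ with $z\le-6W$, restricted to the event $\mathcal E$ that $S$ reaches $[6W,\infty)$ by time $m$.

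{\it Step 1: trials.} Let $K$ be a large constant. For $1\le i\le i_0=\lceil\log^2n\rceil$, put
$$x_i=-4W-\lfloor W/i\rfloor,\qquad w_i=\lfloor W/(10Ki^2)\rfloor .$$
The $2i_0$ intervals of radius $Kw_i$ around the points $\pm x_i$ are at mutual distances greater than $R$, and $w_i\ge n^{1/3}$. At each point $x=\pm x_i$ we perform a {\it trial}, with $w=w_i$ and $J_x=[x-2w,x+2w]$. It starts at the first time when $S\ge x$, and it has two stages.

In the first stage, we choose an independent uniform integer $T\in[\gamma w^2,2\gamma w^2]$ and run the walk for $T$ steps. If $S$ leaves $[x-w,x+w]$, the trial stops at once and fails. The constant $\gamma$ is so small that this has probability at most $1/2$.

In the second stage, we run the walk until $S$ leaves $[x-Kw,x+Kw]$. By Lemma \ref{insert}, if $K$ is large, the law of this stage dominates $u_{J_x}*\Lambda''$, where $\Lambda''$ has mass at least $1/4$ and is carried by exits to the left. We declare success by tossing an auxiliary coin, in such a way that the law of the stage restricted to success is exactly $u_{J_x}*\Lambda''$.

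The trials occupy disjoint time intervals and come in the order $x_1,\dots,x_{i_0},-x_{i_0},\dots,-x_1$. Each succeeds with conditional probability at least $1/8$. On $\mathcal E$, all of them end by time $m$. Let $\mathcal E_i\subset\mathcal E$ be the event that $i$ is the least index for which the trials at $x_i$ and $-x_i$ both succeed. Let $\mathcal E_\infty$ be the rest of $\mathcal E$, and let $\nu_i$, $\nu_\infty$ be the corresponding parts of the law of $X_m$.

{\it Step 2: cutting the trajectory.} Fix $i$, and write $w=w_i$, $J^-=J_{x_i}$ and $J^+=J_{-x_i}$. After a successful trial at $x_i$, the walk is to the left of $x_i-w$. From then on, an {\it attempt} starts when $S$ next reaches $[x_i,\infty)$, and ends when $S$ leaves $[x_i-w,-x_i)$. An attempt ends on the right with probability at least $cw/W$, and then we call it a {\it crossing}. On $\mathcal E_i$, cut the trajectory into five pieces:
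\begin{enumerate}
\item the part before the trial at $x_i$;
\item the first stage of this trial;
\item the part from the start of its second stage to the start of the first crossing;
\item this crossing;
\item the rest, which begins with the trial at $-x_i$.
\end{enumerate}
Let $d_1,\dots,d_5$ be the durations of the pieces, and let $z_1,\dots,z_4$ be the values of $S$ at the cuts. A piece which goes from $z'$ to $z''$ with increment $g$ is recorded by $t^{z'}gt^{-z''}\in N$. The last piece is recorded by $t^{z_4}g$. The product of the five records is $X_m$.

Let $\omega$ be the set of $j<i$ for which the trial at $x_j$ succeeds. Apply the strong Markov property, summing over the number of attempts which precede the crossing. We see that $\nu_i$ is bounded by a sum of measures
$$P_1*P_2*(u_{J^-}*P_3)*P_4*(u_{J^+}*P_5),$$
taken over $\omega$, over $z_1,\dots,z_4$, and over durations with $d_1+\dots+d_5=m$. The masses of the factors are bounded as follows.
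\begin{itemize}
\item The sum of $|P_1|$ over $d_1$ and $z_1$ is at most the probability of $\omega$.
\item For given $z_1,z_2,d_2$ we have $|P_2|\le Cw^{-3}$, since $T$ is uniform and $\PP(S_{d_2}=z')\le C/w$ for every $z'$. There are at most $2w+1$ values of $z_2$.
\item The sum of $|P_3|$ over $d_3$ and $z_3$ is at most the mean number of attempts, which is at most $CW/w$.
\item For given $z_4,d_5$ we have $|P_5|\le(7/8)^{|\omega|}$, since the trials at $-x_j$, $j\in\omega$, must fail.
\end{itemize}
Also $\EE(7/8)^{|\omega|}\le(63/64)^{i-1}$, and each of $z_3,z_4$ takes at most $R$ values.

By (B6), the measure $P_2$ is carried by $N_{J^-}$. Choose an interval $J=[-2w-C,2w+C]$ with $C$ large enough. Then (B1) and (B2) give
$$P_2*u_{J^-}\le Cw^{-3}u_{z_3+J},\qquad u_{J^+}\le Cu_{z_4+J}.$$
These bounds do not involve $d_2$. We can thus use the relation $d_1+\dots+d_5=m$ to eliminate $d_2$, and let the other four durations range freely over $[0,n]$. Denote by $Q=Q_{z_3,z_4}$ the sum of $P_4$ over $d_4\le n$. Since $u_{z_3+J}$ commutes with $P_3$, we obtain
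\begin{equation}\label{sum}
\|\nu_i\|_I\le C\,w^{-3}\cdot w\cdot\frac Ww\cdot n\cdot\Big(\frac{63}{64}\Big)^{i}\max_{z_3,z_4}\|u_{z_3+J}*Q*u_{z_4+J}\|_I .
\end{equation}

{\it Step 3: the crossing.} Put $D=z_4-z_3$ and $I'=[z_3,z_4]+J$, so that $|I'|=D+|J|$ and $I'\supset I$. An attempt is a walk run until a stopping time. Lemma \ref{concat} with $Z=N_J$ therefore gives
$$Q(N_{z_3+J}\,v\,N_{z_4+J})\le C\Delta^{|J|-D}\quad\text{for all } v\in N.$$
By (B2) and (B4), the map $(u,u')\mapsto uvu'$ is injective on $N_{z_3+J}\times N_{z_4+J}$. Hence the atoms of $u_{z_3+J}*Q*u_{z_4+J}$ are at most $C\Delta^{-|J|-D}=C\Delta^{-|I'|}$. By (B6) and (B2), this measure is carried by $N_{I'^{+C}}$. So by \eqref{flat} the maximum in \eqref{sum} is at most $C$, and
$$\|\nu_i\|_I\le C\delta^{-2}\,i^6\,(63/64)^i .$$
The sum of these bounds over $i$ is at most $C(\delta)$.

{\it Step 4: the event $\mathcal E_\infty$.} Cut the trajectory at its first visit to $[3W,\infty)$, and at its last visit to $(-\infty,-3W]$ before that. Fix the two times and the two positions $z'<z''$; there are at most $Cn^2$ choices. The law of the record of the middle piece is carried by $N_{[z',z'']^{+C\log n}}$, and by (H) its atoms are at most $\Delta^{-(z''-z')}$. By \eqref{flat}, its norm is at most $n^C$. All the trials belong to the two outer pieces. As above, these pieces contribute a total mass of at most $(63/64)^{i_0}$. Thus $\|\nu_\infty\|_I\le n^C(63/64)^{i_0}$, which tends to $0$. \qed

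\medskip
{\bf Proof of claim 2) of Theorem \ref{main}.} Fix $\epsilon>0$, and put $Y=\{y:J(y)\supset[-8W,8W]\}$. By Lemma \ref{upper} and the invariance principle, we can choose $\delta$ so that $\mu_n(Y)\ge1-\epsilon/2$ for large $n$. Let $y\in Y$, $u\in N_I$ and $|z|\le2W$. By (B2) and (B6), every trajectory of at most $n$ steps from $t^z$ to $uy$ visits both half-lines of Proposition \ref{key}. Therefore
\begin{equation}\label{maxbound}
\sum_{y\in Y}\max_{u\in N_I}(\delta_{t^z}*\mu_m)(uy)\le C(\delta)\qquad(m\le n,\ |z|\le2W).
\end{equation}

Let $r=c\sqrt n$, with $c$ much smaller than $\delta$. Take $\tau,\Lambda,\lambda,\eta$ from Proposition \ref{couple}, and define $\nu$ by \eqref{nu}. A trajectory of $n$ steps from $g\in B(r)$ to $Y$ has $\tau\le n$, and then $X_\tau=ut^z$ with $u\in N_I$ and $|z|\le2W$. Write $\Lambda_g=\Lambda+(\Lambda_g-\Lambda)$, and note that $\overline{\Lambda_g-\Lambda}\le\lambda-\overline\Lambda$. For all $y\in Y$ and all $g\in B(r)$ we get
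$$\nu(y)\le(\delta_g*\mu_n)(y)\le\nu(y)+f(y),$$
where
$$f(y)=\sum_{j\le n}\sum_z(\lambda-\overline\Lambda)(j,z)\max_{u\in N_I}(\delta_{t^z}*\mu_{n-j})(uy).$$
The function $f$ does not depend on $g$, and $\sum_{y\in Y}f(y)\le2\eta\,C(\delta)$ by \eqref{maxbound}.

Let $V$ be the set of $y\in Y$ with $f(y)<\epsilon\nu(y)$. For $y\in V$ and $g\in B(r)$ we have $|\mu_n(gy)/\mu_n(y)-1|\le\epsilon$. On the other hand,
$$\mu_n(Y\setminus V)\le(1+1/\epsilon)\sum_{y\in Y}f(y)\le2(1+1/\epsilon)\,\eta\,C(\delta).$$
Since $\eta\le C\sqrt{c/\delta}$, this is at most $\epsilon/2$ when $c$ is small. This proves the invariance for large $n$. Decreasing $c$, we can make $B(c\sqrt n)$ trivial for the remaining $n$. The bound $r_{\rm a.i.}\preceq\sqrt n$ follows from Theorem \ref{universal}. \qed

\section{More on wreath products}\label{wreath}

{\bf Proof of Corollary \ref{cor}.} In each case we only have to decide whether (H) holds.

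1) Let $\pi(y)=x>0$, and condition on a trajectory of $S$ which ends at $x$. For every $0\le j<x$, some step goes from a site $\le j$ to a site $>j$, and such a step randomizes the lamp at $j$. So the lamps in $[0,x-1]$ are uniform and independent, and $\mu_m(y)\le\Delta^{-x}$. The case $x<0$ follows by symmetry.

2) Suppose that (H) holds. We now let $S$ denote the walk with steps $\mu_\Z$; in the switch-or-walk case this means that we do not count the switches as steps. Each visit of $S$ to a site, other than the initial and the final one, multiplies the lamp there by an independent element of law $\kappa$. Here $\kappa=\mu_F^{*2}$ for switch-walk-switch, and $\kappa=(1-p)\sum_{j\ge0}p^j\mu_F^{*j}$ for switch-or-walk. In both cases, convolution by $\kappa$ is a positive semidefinite operator on $\ell^2(F)$. Taking traces, we see that $\Delta\kappa^{*v}(e)\ge1$ for all $v\ge0$. The inequality is strict for $v=0$, and also for $v=1$ unless $\kappa$ is uniform.

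Let $R'$ be the largest jump of $S$. If $R'=1$, then $\kappa$ is not uniform. Indeed, for a non-standard switch-walk-switch walk $\mu_F$ is not uniform, and for switch-or-walk all eigenvalues of $\kappa$ are positive.

Take a large $w$, and let $\mathcal C$ be the event that $S$ hits $4w$ before leaving $[-w,5w]$. Stop the walk at this hitting time. Apply Lemma \ref{concat} with $Z=N_{[-w,w]}$ and $y=t^{4w}$. It shows that the probability that $\mathcal C$ occurs and all $2w-1$ lamps in $(w,3w)$ are trivial is at most $\Delta^{-(2w-1)}$. Call a site of $(w,3w)$ {\it special} if $R'\ge2$ and it is never visited, or if $R'=1$ and it is visited exactly once. Let $M$ be the number of special sites. Given $S$, the lamps are independent, so
\begin{equation}\label{pin}
\EE[\gamma^M;\mathcal C]\le1
\end{equation}
for some $\gamma>1$ which does not depend on $w$.

Now take $x<x'$ in $(w,3w)$ with $x'-x\ge C$. With probability at least $c$, the walk reaches $x-1$ while staying in $[-w,x-1]$, and then makes two jumps of size $R'$ to the right. With conditional probability at least $c/(x'-x)$, it then reaches $x'-1$ while staying in $(x,x'-1]$, and makes two more such jumps. With conditional probability at least $c/w$, it then hits $4w$ while staying in $(x',5w]$. These bounds follow from gambler's ruin. To land exactly on a nearby point to the right without overshooting, we use a path of bounded length which makes its negative steps first. On the resulting event, $\mathcal C$ holds and both $x$ and $x'$ are special. Hence
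$$\EE[M^2;\mathcal C]\ge\sum_{x'-x\ge C}\frac c{w(x'-x)}\ge c\log w,$$
which contradicts \eqref{pin} for large $w$.

3) Take a finite symmetric generating set containing $e$, and add to it the elements $t^j$ with $|j|\le L$. The uniform measure on the new set is admissible, and for large $L$ it satisfies $\mu(t^L)\ge c/L>\Delta^{-L}$. \qed

\section{An upper bound for all infinite groups}\label{general}

{\bf Proof of Theorem \ref{universal}.} For $\psi\in\ell^2(G)$, write $\psi^g(y)=\psi(yg)$. Put $\xi=\sqrt{\mu_n}$ and $m(x)=\min_{g\in B(r)}\mu_n(xg)$, and define
$$\psi(y)=\max_{x\in G}\sqrt{m(x)}\,\big(1-|x^{-1}y|/r\big)_+ .$$
If $|x^{-1}y|\le r$, then $m(x)\le\mu_n(y)$. Hence $\sqrt m\le\psi\le\xi$, and
$$\|\xi-\psi\|_2^2\le1-\sum_xm(x)\le10^{-4}.$$
For the same reason, $|\psi(y)-\psi(ys)|\le\max(\xi(y),\xi(ys))/r$ for every $s$ in the support of $\mu$. Thus $\|\psi-\psi^s\|_2^2\le2/r^2$. The Markov operator $P$ is a self-adjoint contraction, and $1-\lambda^n\le n(1-\lambda)$ on $[-1,1]$. Therefore
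$$\EE\|\psi-\psi^{X_n}\|_2^2=2\langle(1-P^n)\psi,\psi\rangle\le2n\langle(1-P)\psi,\psi\rangle\le2n/r^2 .$$

The function $D(g)=\|\xi-\xi^g\|_2$ is symmetric and subadditive. Put $\eta=0.02+\sqrt{2n}/r$. We have shown that $D(s)\le\eta$ for the generators $s$, and that $\EE D(X_n)\le\eta$. So the set $Z=\{D\le4\eta\}$ satisfies $\mu_n(Z)\ge3/4$. By Cauchy--Schwarz, $|\mu_n(Zg)-\mu_n(Z)|\le D(g)$. If $D(g)<1/2$, it follows that $Zg$ meets $Z$, and therefore $D(g)\le8\eta$.

Since $G$ is infinite and $\xi$ is finitely supported, $D$ takes the value $\sqrt2$. Along a path from $e$ to a point with this value, we find $g$ with $1/2-\eta\le D(g)<1/2$. Hence $9\eta\ge1/2$, which gives $r\le40\sqrt n$.

Finally, if $\mu_n$ is $(r,\epsilon)$-invariant, then $\sum_xm(x)\ge(1-\epsilon)^2$. This proves that $r_{\rm a.i.}\preceq\sqrt n$. \qed

\end{document}
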